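\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=0.9cm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bounded Cherednik kernels and limit transitions]{Boundedness of the Cherednik kernel for complex multiplicities and the classification of its limit transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
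\subjclass[2020]{Primary 33C67; Secondary 33C52}
\keywords{Root systems, Cherednik kernel, Helgason-Johnson theorem}

\begin{document}

\begin{abstract}
We determine the bounded Cherednik kernels for every root system and every complex multiplicity $k$ with $\Re k\ge0$. For $\Re k>0$, their spectral parameters fill the tube over the convex hull of the Weyl group orbit of $\Re\rho(k)$, and the kernels are uniformly bounded. For $k>0$, the best bound is the order of the Weyl group. Purely imaginary multiplicities lead to a further condition on the spectral parameter. This extends the Helgason-Johnson theorems of Narayanan, Pasquale and Pusti and of Brennecken, which concern real multiplicities. We also find all locally uniform limits of Cherednik kernels as non-negative multiplicities tend to infinity. Brennecken's transition from type BC to type A is one of them.
\end{abstract}

\maketitle

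\section*{Introduction}
Let $R$ be a root system in a Euclidean space $\fa$, with Weyl group $W$ and multiplicity function $k$. Opdam \cite{O95} constructed the Cherednik kernel $G_k(\lambda,x)$ for all complex $k$ with $\Re k\ge0$. Its average over $W$ is the hypergeometric function $F_k(\lambda,x)$ of Heckman and Opdam, which for special $k$ is a spherical function of a Riemannian symmetric space. Write $\rho(k)=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$, and let $C(\sigma)$ be the convex hull of the orbit $W\sigma$.

Helgason and Johnson \cite{HJ69} showed that the bounded spherical functions are those with $\lambda\in C(\rho(k))+i\fa$. Narayanan, Pasquale and Pusti \cite{NPP14} proved the same for $F_k$ with $k\ge0$, and further real multiplicities of type BC are treated in \cite{NP20}. Brennecken \cite[Theorem 4.2]{B24} proved it for $G_k$ with $k>0$, together with a uniform bound $C_k$. For $k\ge 0$ the kernel is now also known to be the Laplace transform of a positive measure \cite{MS26,L26b}. The proofs of boundedness start from $|G_k(\lambda,x)|\le G_k(\Re\lambda,x)$, an inequality that has no meaning for non-real $k$.

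Our main result settles the boundedness problem in the whole range $\Re k\ge0$. For $\Re k>0$ it reads
\begin{equation}\label{intro}
G_k(\lambda,\cdot)\text{ is bounded}\iff\lambda\in C(\Re\rho(k))+i\fa,
\end{equation}
and the bound is uniform on this tube. For $k>0$ the optimal constant is $C_k=\#W$. On the boundary of the range, \eqref{intro} remains true exactly when no indivisible root $\alpha$ has $k_\alpha+2k_{2\alpha}\in i\R\setminus\{0\}$. Otherwise certain singular parameters must be removed from the tube, and we determine them. For multiplicities with negative real part we do not classify the bounded kernels. We only show that \eqref{intro} then fails, if $R$ is reduced.

The proof does not use positivity. We rewrite the eigenvalue equations as a Knizhnik-Zamolodchikov system, following Cherednik, Matsuo and Opdam (see \cite[Section 3]{O95}). We integrate this system parallel to the edges of the Weyl chamber, in the spirit of Harish-Chandra's theory of the constant term; compare \cite{L26a} for the rational case. The uniform bound comes from the fact that two different $W$-conjugate facets of $C(\Re\rho(k))$ never meet if $\Re k>0$.

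The vertices of the same polytope govern the limit transitions. R\"osler, Koornwinder and Voit \cite{RKV13} proved that the hypergeometric function of type $\mathrm{BC}_n$ tends to one of type $\mathrm A_{n-1}$ when $k_1+k_2\to\infty$ and $k_1/k_2\to\infty$. For the symmetric polynomials they allowed any limit of $k_1/k_2$. Error estimates for special multiplicities are given in \cite{RV14}, and \cite[Theorem 6.1]{B24} is the non-symmetric version with $k_1/k_2\to\infty$. We consider any root system, any unbounded sequence of multiplicities $k\ge0$ and any spectral parameters. The kernels can converge only if the spectral parameter stays at bounded distance from the vertices of $C(\rho(k))$. At the vertices, the limits are
$$G_k\big(w(\lambda-\rho(k)),x\big)\longrightarrow h_w(x)\,G^J\big(\lambda-\rho^J,\Theta(w^{-1}x)\big).$$
Here $G^J$ is the Cherednik kernel of the parabolic subsystem whose simple roots keep bounded multiplicities, and $h_w$ and $\Theta$ are elementary functions. The converse statement and the factors $h_w$ do not appear in the papers just cited. Like \cite{B24}, we use the recurrence relations of Sahi \cite{S00}. Carlson's theorem is replaced by a perturbation argument.

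Section 1 fixes the notation and lists the known facts that we use. Section 2 studies the first order system, and Section 3 contains the results on boundedness. In Section 4 we compute what remains of the Cherednik operators at infinite multiplicity. The limit transitions are classified in Section 5.

\section{Trigonometric Dunkl theory with complex multiplicities}
The kernel of an integral root system is the product of an exponential and the kernels of the irreducible components \cite[Theorem 1.4]{B24}. We therefore let $R$ be an irreducible crystallographic root system, possibly non-reduced, that spans $\fa$. The inner product is extended bilinearly to $\fa_\C$.

Fix positive roots $R_+$, with open chamber $\fa_+$, simple roots $\alpha_1,\dots,\alpha_n$, simple reflections $s_i$ and longest element $w_0$. Let $\omega_1,\dots,\omega_n$ be the basis dual to the simple roots. Put $\xi_0=\sum_j\omega_j$ and $\hgt(\eta)=\ip\eta{\xi_0}$. Let $R^0$ be the set of indivisible roots, and set
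$$\hat k_\alpha=k_\alpha+2k_{2\alpha}\quad(\alpha\in R^0),\qquad \hat k_i=\hat k_{\alpha_i},\qquad R_k=\{\alpha\in R^0:\hat k_\alpha\ne0\},$$
where $k_{2\alpha}=0$ if $2\alpha\notin R$. The Weyl group $W_k$ of $R_k$ is normal in $W$. We abbreviate $\rho=\rho(k)$ and $\sigma=\Re\rho$. One has $\ip\rho{\alpha_i^\vee}=\hat k_i$, and for $\alpha\in R^0_+$
\begin{equation}\label{rho}
\ip\rho{\alpha^\vee}-\hat k_\alpha\ \text{ is a linear form in $k$ with non-negative coefficients.}
\end{equation}
Indeed, the contributions of $\beta$ and $s_\alpha\beta$ cancel if both roots are positive, and the other $\beta\in R_+$ satisfy $\ip\beta{\alpha^\vee}>0$. If $\Re k\ge0$, then $\sigma$ is dominant, and so
\begin{equation}\label{hull}
C(\sigma)=\{\nu\in\fa:\ip{w\nu}{\omega_j}\le\ip\sigma{\omega_j}\text{ for all }w\in W,\ 1\le j\le n\}.
\end{equation}

The Cherednik operators
$$D_\xi(k)=\partial_\xi-\ip\rho\xi+\sum_{\alpha\in R_+}k_\alpha\ip\alpha\xi\Delta_\alpha,\qquad\Delta_\alpha=\frac1{1-e^{-\alpha}}(1-s_\alpha),$$
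commute, and they satisfy
\begin{equation}\label{hecke}
s_iD_\xi(k)-D_{s_i\xi}(k)s_i=-\hat k_i\ip{\alpha_i}\xi .
\end{equation}
There is an open set of \emph{regular} multiplicities, containing all $k$ with $\Re k\ge0$, for which the problem $D_\xi(k)f=\ip\lambda\xi f$, $f(0)=1$ has a unique analytic solution $G_k(\lambda,\cdot)$. It is jointly holomorphic in $(k,\lambda,x)$ for $x$ near $\fa$ \cite[Theorem 3.15]{O95}. We have $G_k(-\rho,\cdot)=1$. The average $F_k(\lambda,x)=\frac1{\#W}\sum_wG_k(\lambda,wx)$ is $W$-invariant in $\lambda$. The operators and the kernel of the positive system $-R_+$ are denoted by $D^-_\xi$ and $G^-_k$. Thus $G_k^-(\lambda,x)=G_k(w_0\lambda,w_0x)$.

\begin{proposition}\label{known}
Let $k$ be regular.
\begin{enumerate}
\item {\rm\cite[Section 3]{O95}} Put $a(\lambda)=\prod_{\alpha\in R^0_+}\big(1+\hat k_\alpha/\ip\lambda{\alpha^\vee}\big)$. If $\lambda$ is orthogonal to no root, then
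$$\#W\cdot F_k(\lambda,\cdot)=\sum_{w\in W}a(w\lambda)\,G^-_k(w\lambda,\cdot).$$
\item {\rm\cite[Part I, Chapter 4]{HS94}} Let $\Re\lambda\in\fa_+$, with $\lambda$ outside a certain locally finite family of hyperplanes. Then $e^{-s\ip{\lambda-\rho}{\xi_0}}F_k(\lambda,s\xi_0)\to c(\lambda)$ as $s\to\infty$, where
$$c(\lambda)=c_0(k)\prod_{\alpha\in R^0_+}\frac{2^{-z_\alpha}\,\Gamma(z_\alpha)}{\Gamma\big(\frac{z_\alpha+k_\alpha+1}2\big)\Gamma\big(\frac{z_\alpha+\hat k_\alpha}2\big)},\qquad z_\alpha=\ip\lambda{\alpha^\vee},\quad c_0(k)\ne0.$$
\item {\rm\cite[Section 3.1]{Sch08}, \cite[Theorem 4.2]{NPP14}} If $k>0$, then $|G_k(\lambda,x)|\le G_k(\Re\lambda,x)$, and $F_k(\nu,x)\le1$ for $\nu\in C(\rho)$.
\end{enumerate}
\end{proposition}

Part (i) also follows from \cite[Lemma 3.5]{B24}. By that recurrence the right side is $W$-invariant in $x$, and its value at $0$ is $\sum_wa(w\lambda)=\#W$. Part (iii) is needed only for the optimal constant.

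\section{A first order system for the Cherednik kernel}
In this section and the next, $\Re k\ge0$. For $\lambda\in\fa_\C$ consider
$$u(x)=\big(G_k(\lambda,wx)\big)_{w\in W}\in\C^W,\qquad u(0)=\one=(1,\dots,1).$$
We give $\C^W$ its standard Hermitian norm. Define matrices $r_\alpha$, $L_\xi$ and $M_\xi$ by $(r_\alpha v)_w=v_{ws_\alpha}$ and
\begin{equation}\label{M}
(L_\xi v)_w=\sum_{\alpha\in R^0_+,\ w\alpha\in R_+}\hat k_\alpha\ip\alpha\xi v_{ws_\alpha},\qquad(M_\xi v)_w=\ip\lambda{w\xi}v_w+(L_\xi v)_w .
\end{equation}
Note that $u(s_\alpha x)=r_\alpha u(x)$. Write down the eigenvalue equation of $D_{w\xi}(k)$ at $wx$, express each positive root as $\pm w\alpha$ with $\alpha\in R_+$, and use
$$\ip\rho{w\xi}+\ip\rho\xi=\sum_{\alpha,\,w\alpha\in R_+}k_\alpha\ip\alpha\xi.$$
The result is $D^-_\xi u=M_\xi u$. On $\fa_+$ this reads
\begin{equation}\label{KZ}
\partial_\xi u=\big(M_\xi-\ip\rho\xi-K_\xi(x)\big)u,\qquad K_\xi(x)=\sum_{\alpha\in R_+}\frac{k_\alpha\ip\alpha\xi}{e^{\ip\alpha x}-1}(1-r_\alpha).
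\end{equation}

Let $\prec$ be the partial order on $W$ generated by $ws_\alpha\prec w$ for $\alpha\in R_k$ with $\alpha,w\alpha\in R_+$. All $M_\xi$ are triangular for this order. Let $\omega$ be dominant. Since $ws_\alpha\omega=w\omega-\ip\omega{\alpha^\vee}w\alpha$, we have
\begin{equation}\label{tri}
\begin{aligned}
w'\preceq w&\ \Longrightarrow\ w'\in wW_k=W_kw\ \text{ and }\ \hgt(w'\omega)\le\hgt(w\omega),\\
(L_\omega)_{w,w'}\ne0&\ \Longrightarrow\ w'\prec w\ \text{ and }\ \hgt(w'\omega)<\hgt(w\omega).
\end{aligned}
\end{equation}

Let $U\subseteq\C^W$ be the span of $u(\fa)$. It is stable under the $r_\alpha$. Because $D^-_\xi u=M_\xi u$, it is also stable under the $M_\xi$, and these commute on $U$. So $p(M)$ is defined on $U$ for polynomials $p$ on $\fa_\C$, and $p(M)u=p(D^-)u$. By triangularity, the decomposition into joint generalized eigenspaces has the form $U=\bigoplus_{\mu\in W\lambda}U_\mu$, where some $U_\mu$ may vanish. If $f$ is holomorphic near $\mu$, Taylor expansion defines $f(M)$ on $U_\mu$. Finally, put
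$$S_j(t)=\exp\big(t(M_{\omega_j}-\ip\rho{\omega_j})\big),\qquad t\ge0 .$$

\begin{lemma}\label{growth}
Suppose that $\|S_j(t)|_U\|\le Be^{b_jt}$ for all $j$ and $t\ge0$. Then
$$|u(x)|\le Ce^{b_1x_1+\dots+b_nx_n}\qquad\text{for }x=\textstyle\sum_jx_j\omega_j\in\overline{\fa_+}.$$
The constant $C$ depends only on $R$, $k$, $B$ and upper bounds for $|\Re\lambda|$ and the $|b_j|$.
\end{lemma}

\begin{proof}
Fix $y\in\fa_+$ and $j$, and let $v(t)=u(y+t\omega_j)$. The matrices $1-r_\alpha$ are positive semidefinite, and their coefficients in $K_{\omega_j}$ have non-negative real part. As in \cite{dJ93,O95}, equation \eqref{KZ} therefore gives $\frac d{dt}|v|^2\le C|v|^2$. Hence $|v(t)|\le C|v(0)|$ for $0\le t\le1$.

Only roots with $\ip\alpha{\omega_j}\ge1$ occur in $K_{\omega_j}$. So $\|K_{\omega_j}(y+t\omega_j)\|\le Ce^{-t}$ for $t\ge1$, uniformly in $y$. Variation of constants gives
$$e^{-b_jt}|v(t)|\le C|v(1)|+C\int_1^te^{-s}e^{-b_js}|v(s)|\,ds .$$
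By Gronwall's inequality, $|u(y+t\omega_j)|\le Ce^{b_jt}|u(y)|$ for all $t\ge0$. Apply this for $j=1,\dots,n$ in turn, and let the starting point tend to $0$.
\end{proof}

\begin{lemma}\label{module}
\leavevmode
\begin{enumerate}
\item $u(x)=G_k^-(M,x)\one$. In particular, $\one$ is a cyclic vector for the $M_\xi$ on $U$.
\item Let $\mu\in W\lambda$ and $\Re\ip\mu{\alpha_i}<0$. If a polynomial $p$ satisfies $p(M)=0$ on $U_{s_i\mu}$, then $(s_ip)(M)=0$ on $U_\mu$. In particular, $U_\mu\ne0$ implies $U_{s_i\mu}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $f$ of the two sides is analytic with values in $U$, and it satisfies $D^-_\xi f=M_\xi f$ and $f(0)=0$. Take a basis of $U$ in which the $M_\xi$ are triangular. One after the other, the coordinates of $f$ are joint eigenfunctions of the $D_\xi^-$ that vanish at $0$. They are zero by the uniqueness of the kernel.

(ii) Let $z=\ip\cdot{\alpha_i^\vee}$. Relation \eqref{hecke} for $-R_+$ gives, by induction on the degree of the polynomial $f$,
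$$s_if(D^-)-(s_if)(D^-)s_i=\hat k_i\Big(\frac{f-s_if}z\Big)(D^-).$$
Suppose first that $p(M)=0$ on all of $U$. Then $p(D^-)$ annihilates $u$ and $s_iu=r_{\alpha_i}u$. Take $f=z\cdot s_ip$, so that $s_if=-zp$. Apply the relation to $u$ and evaluate at $0$. This shows that $\big((z-\hat k_i)\,s_ip\big)(M)$ annihilates $\one$, and hence $U$.

In general, choose a polynomial $\chi$ with $\chi(s_i\mu)\ne0$ and $\chi(M)=0$ on every $U_\nu$ with $\nu\ne s_i\mu$. The first case applies to $p\chi$. The factor $(z-\hat k_i)\,s_i\chi$ does not vanish at $\mu$, because $\Re z(\mu)<0\le\Re\hat k_i$. It therefore acts invertibly on $U_\mu$, and the claim follows. For the last statement take $p=1$.
\end{proof}

\begin{lemma}\label{lower}
Let $\Re\mu$ be dominant, and put $H_x(\nu)=e^{-\ip{\nu-\rho}x}G^-_k(\nu,x)$. There are a neighborhood $\Omega$ of $\mu$, a point $y\in\fa_+$ and $\delta>0$ such that $|H_{y+t\omega_j}(\nu)|\ge\delta$ for all $\nu\in\Omega$, $t\ge0$ and $j$.
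\end{lemma}

\begin{proof}
The eigenvalues of $M_{\omega_j}$ are the numbers $\ip\lambda{w\omega_j}$. So if $\Omega$ is a small ball around $\mu$, Lemma \ref{growth} applies uniformly to all $\lambda\in W\Omega$, with $b_j=\Re\ip{\mu-\rho}{\omega_j}+\frac1{4n}$.

For $\lambda=w_0w\nu$, the component $u_{w_0}$ is $G^-_k(w\nu,\cdot)$, and row $w_0$ of $L_\xi$ is zero. Hence \eqref{KZ} gives
\begin{equation}\label{defect}
\big|\big(\partial_{\omega_j}-\ip{w\nu-\rho}{\omega_j}\big)G_k^-(w\nu,x)\big|\le Ce^{-x_j+(x_1+\dots+x_n)/(2n)}\,\big|e^{\ip{\nu-\rho}x}\big|
\end{equation}
for $\nu\in\Omega$, $w\in W$ and $x_1,\dots,x_n\ge1$. For $w=1$ we obtain
$$\tfrac d{ds}H_{s\xi_0}=O(e^{-s/2}),\qquad\tfrac d{dt}H_{s\xi_0+t\omega_j}=O(e^{-(s+t)/2}).$$
So as $s\to\infty$, the functions $H_{s\xi_0+t\omega_j}$ converge to one holomorphic function $H_\infty$, uniformly on $\Omega$ and in $t\ge0$. It remains to show that $H_\infty(\mu)\ne0$.

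Let $\nu\in\Omega$ with $\Re\nu\in\fa_+$, and let $w\ne1$. By \eqref{defect}, the function $f(s)=e^{-s\ip{\nu-\rho}{\xi_0}}G_k^-(w\nu,s\xi_0)$ satisfies $f'=\ip{w\nu-\nu}{\xi_0}f+O(e^{-s/2})$. The coefficient has negative real part, so $f(s)\to0$. Proposition \ref{known} (i) and (ii) now give $\#W\,c(\nu)=a(\nu)H_\infty(\nu)$ for generic such $\nu$. By analytic continuation, $H_\infty$ is a non-zero multiple of
$$\prod_{\alpha\in R^0_+}\frac{2^{-z_\alpha}\,\Gamma(1+z_\alpha)}{\Gamma\big(\frac{z_\alpha+k_\alpha+1}2\big)\Gamma\big(1+\frac{z_\alpha+\hat k_\alpha}2\big)},\qquad z_\alpha=\ip\nu{\alpha^\vee}.$$
This product does not vanish when all $\Re z_\alpha\ge0$.
\end{proof}

\section{Helgason-Johnson theorem for complex multiplicities}
We start with a criterion that holds for all $\Re k\ge0$. It reduces boundedness to a property of the explicit matrices \eqref{M}. Call a pair $(\mu,j)$ \emph{critical} if $\mu\in W\lambda$ and $\Re\ip{\mu-\rho}{\omega_j}=0$.

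\begin{theorem}\label{criterion}
For $\Re k\ge0$ and $\lambda\in\fa_\C$, the following are equivalent:
\begin{enumerate}
\item $G_k(\lambda,\cdot)$ is bounded on $\fa$.
\item The curves $S_j(t)\one$, $t\ge0$, are bounded for $j=1,\dots,n$.
\item $\Re\lambda\in C(\sigma)$, and $M_{\omega_j}$ is a scalar on $U_\mu$ for every critical pair $(\mu,j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (iii) implies (ii) by \eqref{hull}. If (ii) holds, then the $S_j$ are bounded on $U$, since $\one$ is cyclic. Lemma \ref{growth} then gives (i).

Assume (i), and let $\mu\in W\lambda$ have dominant real part. By Lemma \ref{module} (i), the component of $u(x)$ in $U_\mu$ is $H_x(M)e^{M_x-\ip\rho x}\one_\mu$, where $\one_\mu$ is a cyclic vector of $U_\mu$. Take $x=y+t\omega_j$ as in Lemma \ref{lower}. By Cauchy's estimates, $(1/H_x)(M)$ is bounded on $U_\mu$ uniformly in $t$. Hence every $S_j$ is bounded on $U_\mu$.

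Among the $\mu$ with $U_\mu\ne0$, choose one for which $\hgt(\Re\mu)$ is maximal. Its real part is dominant by Lemma \ref{module} (ii). So $\Re\ip{\mu-\rho}{\omega_j}\le0$ for all $j$, which means $\Re\lambda\in C(\sigma)$.

Now let $(\mu,j)$ be critical, and put $p=\ip{\cdot-\mu}{\omega_j}$. We show that $p(M)=0$ on $U_\mu$, by descending induction on $\hgt(\Re\mu)$. If $\Re\mu$ is dominant, this holds because $S_j$ is bounded on $U_\mu$. Otherwise $\Re\ip\mu{\alpha_i}<0$ for some $i$. We have $i\ne j$, since $s_j\mu$ would otherwise violate \eqref{hull}. So $s_i\omega_j=\omega_j$, and $(s_i\mu,j)$ is critical with the same polynomial $p=s_ip$. Lemma \ref{module} (ii) completes the induction.
\end{proof}

\begin{theorem}\label{HJ}
Let $\Re k\ge0$, and suppose that no $\hat k_\alpha$ lies in $i\R\setminus\{0\}$. This includes the cases $\Re k>0$ and $k\ge0$.
\begin{enumerate}
\item $G_k(\lambda,\cdot)$ is bounded if and only if $\lambda\in C(\Re\rho(k))+i\fa$.
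\item $C_k=\sup\{|G_k(\lambda,x)|:\lambda\in C(\Re\rho(k))+i\fa,\ x\in\fa\}$ is finite.
\item If $k\ge0$, then $C_k=\#W_k$. In particular, $C_k=\#W$ for $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (i) is necessary by Theorem \ref{criterion}, and it is sufficient by (ii).

(ii) By Lemma \ref{growth}, it suffices to bound $S_j(t)$ uniformly for $t\ge0$ and $\Re\lambda\in C(\sigma)$. Write $\omega=\omega_j$.

By \eqref{rho} and the hypothesis, no point $w\sigma$ is orthogonal to a root of $R_k$. So the linear form $\ip{w\sigma}\cdot$ attains its maximum on any $W_k$-orbit at a single point. If $\eta\ne\eta'$ are $W_k$-conjugate points of $W\omega$, it follows that $\ip{w\sigma}{\eta+\eta'}<2\ip\sigma\omega$ for all $w$. By convexity, there is $\varepsilon>0$ such that
\begin{equation}\label{gap}
\ip\nu{\eta}+\ip\nu{\eta'}\le2\ip\sigma\omega-2\varepsilon
\end{equation}
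for all such pairs and all $\nu\in C(\sigma)$.

Expand $S_j(t)$ in powers of $L_\omega$ by Duhamel's formula. By \eqref{tri} the expansion is finite. Each entry of $S_j(t)$ is a linear combination, with coefficients independent of $\lambda$, of convolutions on $[0,\infty)$ of the form
$$\big(e^{m_0\,\cdot}*\dots*e^{m_r\,\cdot}\big)(t),\qquad m_l=\ip\lambda{\eta_l}-\ip\rho\omega .$$
Here $\eta_0,\dots,\eta_r\in W\omega$ are distinct and $W_k$-conjugate. All $\Re m_l$ are at most $0$ by \eqref{hull}. By \eqref{gap}, all except possibly one are at most $-\varepsilon$. Estimate that one factor in $L^\infty$ and the others in $L^1$. The convolution is then bounded by $\varepsilon^{-r}$.

(iii) The case $k=0$ is trivial. Otherwise delete the roots of multiplicity zero. This changes neither $G_k$ nor $C(\rho)$, and it replaces $W$ by $W_k$. The following argument does not use irreducibility, so we may assume $k>0$. Proposition \ref{known} (iii) gives
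$$|G_k(\lambda,x)|\le G_k(\Re\lambda,x)\le\#W\cdot F_k(\Re\lambda,x)\le\#W.$$
(Schapira \cite{Sch09} bounds the functions $G_k(w\rho,\cdot)$ in this way.)

For the lower bound, take $\lambda=\rho$ and $v(t)=u(t\xi_0)$. Since $v$ is bounded, \eqref{KZ} gives $v'=(M_{\xi_0}-\ip\rho{\xi_0})v+O(e^{-t})$. The component $v_1$ does not occur in $(M_{\xi_0}v)_w$ for $w\ne1$. So, up to the error term, the components with $w\ne1$ solve a triangular system with negative diagonal entries $\ip\rho{w\xi_0-\xi_0}$. They therefore tend to $0$. As $\sum_wv_w=\#W\cdot F_k(\rho,t\xi_0)=\#W$, we obtain $G_k(\rho,t\xi_0)\to\#W$.
\end{proof}

We turn to the remaining multiplicities. Call $k$ \emph{exceptional} if $\hat k$ takes one value in $i(0,\infty)$ and another in $-i(0,\infty)$. This requires two lengths of indivisible roots and $\Re k=0$.

\begin{theorem}\label{boundary}
Let $\Re k\ge0$. Assume that $k$ is not exceptional, or that $\lambda$ is real. Then $G_k(\lambda,\cdot)$ is bounded if and only if both of the following hold:
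\begin{enumerate}
\item $\Re\lambda\in C(\sigma)$.
\item If $\alpha\in R_k$ and $\ip\lambda\alpha=0$, then $\Re\lambda+\varepsilon\alpha\in C(\sigma)$ for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} we may assume (i). Put $R_{k,\mu}=\{\alpha\in R_k:\ip\mu\alpha=0\}$. Applying \eqref{hull} to $\pm\alpha$, we see that (ii) is equivalent to
\begin{equation}\label{perp}
\omega_j\perp R_{k,\mu}\quad\text{for every critical pair }(\mu,j).
\end{equation}

\emph{Sufficiency.} If $w$ is $\prec$-minimal in the support of a vector $v\in U_\mu$, then $(p(M)v)_w=p(w^{-1}\lambda)v_w$ for all polynomials $p$. Hence $w\mu=\lambda$.

Let $(\mu,j)$ be critical, and suppose that $v'=(M_{\omega_j}-\ip\mu{\omega_j})v\ne0$ for some $v\in U_\mu$. Take $w$ minimal in the support of $v'$. Then $w\mu=\lambda$, so $(L_{\omega_j}v)_w=v'_w\ne0$. By \eqref{tri}, the support of $v$ has a minimal element $w'\prec w$ with $\hgt(w'\omega_j)<\hgt(w\omega_j)$. Thus $w^{-1}w'\in W_k$ fixes $\mu$ but not $\omega_j$. This contradicts \eqref{perp}, because the stabilizer of $\mu$ in $W_k$ is generated by the reflections in $R_{k,\mu}$. So Theorem \ref{criterion} (iii) holds.

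\emph{Necessity.} Suppose that $(\mu,j)$ is critical, $\alpha\in R_{k,\mu}$ and $\ip\alpha{\omega_j}\ne0$. We first show that such a triple can be chosen with
\begin{equation}\label{good}
\ip\mu{\beta^\vee}+\hat k_\beta\ne0\qquad\text{for all }\beta\in R_k\cap R_+ .
\end{equation}
As in the proof of Theorem \ref{criterion}, reflections $s_i$ with $i\ne j$ make $\nu=\Re\mu$ dominant. Let $I$ be the connected component of the subdiagram $\{i:\ip\nu{\alpha_i}=0\}$ that contains the support of $\alpha$. Then $j\in I$. Write $\sigma-\nu=\sum_lc_l\alpha_l$, so that $c_l\ge0$ and $c_j=0$. If $i\in I$ and $c_i=0$, then
$$0\le\ip\sigma{\alpha_i}=\sum_{l\ne i}c_l\ip{\alpha_l}{\alpha_i}\le0,$$
so $c_l=0$ for every neighbor $l$ of $i$. Hence $c_i=0$ for all $i\in I$.

Let $w$ fix $\nu$. Then $w\alpha$ is again supported in $I$, and $(w\mu,i)$ is critical for all $i\in I$. So we may replace $(\mu,\alpha)$ by $(w\mu,w\alpha)$, changing $j$ within $I$. If $k$ is not exceptional, there is a sign $\epsilon$ such that all purely imaginary values of $\hat k$ lie in $\epsilon i[0,\infty)$. Arrange that $\epsilon\Im\ip\mu\beta\ge0$ for all positive roots $\beta\perp\nu$. Then \eqref{good} holds. If $\lambda$ is real, \eqref{good} holds as soon as $\nu$ is dominant.

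Let $\pi$ be the product of the linear forms $\ip\beta\cdot$ over $\beta\in R_{k,\mu}\cap R_+$. By \eqref{good}, $b=\pi a$ is holomorphic near $\mu$, and $b(\mu)\ne0$. Applying $p(D^-)$ to Proposition \ref{known} (i) at $x=0$, we get for every polynomial $p$ and regular $\eta\in\fa$
\begin{equation}\label{sum}
\sum_{w\in W}(p(M)\one)_w=\lim_{t\to0}\sum_{w\in W}(ap)\big(w(\mu+t\eta)\big).
\end{equation}
Put $f=\ip{\omega_j}\cdot\,\partial_{\omega_j}\pi$ and $p=\chi\cdot f(\cdot-\mu)$. Here $\chi$ is a polynomial with $\chi(\mu)=1$ that vanishes to high order at the other points of $W\mu$.

If the kernel were bounded, then $p(M)=0$ on $U$ by Theorem \ref{criterion}. Since $f$ and $\pi$ are homogeneous of the same degree, \eqref{sum} would give
$$b(\mu)\sum_{w\mu=\mu}\frac{f(w\eta)}{\pi(w\eta)}=0 .$$
For these $w$ we have $\pi\circ w=\epsilon_w\pi$ with $\epsilon_w=\pm1$, so $\sum_w\epsilon_w\,f\circ w=0$. Pair this with $\pi$ in the $W$-invariant inner product $[g,h]=(g(\partial)h)(0)$ on real polynomials. We get $0=[f,\pi]=[\partial_{\omega_j}\pi,\partial_{\omega_j}\pi]$. But $\partial_{\omega_j}\pi\ne0$, because $\ip\alpha{\omega_j}\ne0$.
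\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The hypothesis of Theorem \ref{HJ} is necessary. If $\hat k_i\in i\R\setminus\{0\}$, then $\sigma\perp\alpha_i$ and $|\sigma+\varepsilon\alpha_i|>|\sigma|$. So $G_k(\sigma,\cdot)$ is unbounded by Theorem \ref{boundary}.
\item For exceptional $k$, Theorem \ref{criterion} says that the kernel is bounded exactly when $\lambda\in i\fa$ and $\one$ is a sum of joint eigenvectors of the $M_\xi$. Theorem \ref{boundary} does not extend to this case. For $\mathrm B_2$ with multiplicity $i$ on the long roots and $-i$ on the short roots, $\sigma=0$ and $\rho=\frac i2(1,-1)$ is singular, yet $G_k(-\rho,\cdot)=1$.
\item Let $k$ be regular with some $\Re\hat k_i<0$. Then $\sigma$ is not dominant, so $\fa_+\cap C(\sigma)$ contains an open set on which $\hgt>\hgt(\sigma)$. Proposition \ref{known} (ii) shows that \eqref{intro} fails. For reduced $R$, Theorem \ref{HJ} thus covers every regular multiplicity for which \eqref{intro} is true.
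\end{enumerate}
\end{remark}

\section{Cherednik operators at infinite multiplicity}
From now on $k\ge0$. Fix a decomposition $R=R'\sqcup R''$ into $W$-invariant sets, with $R''\ne\emptyset$ and with proportional roots in the same set. Then $R''$ spans $\fa$. Write $k=k'+\kappa$, where $k'$ is supported in $R'$ and $\kappa$ in $R''$, and assume that
$$T=\min\{\hat\kappa_\alpha:\alpha\in R''\cap R^0\}>0.$$
Let $J=\{i:\alpha_i\in R'\}$, with parabolic subsystem $R_J$ and Weyl group $W_J$. Let $W^J$ be the set of shortest representatives of $W/W_J$. The Cherednik operators, the kernel and the vector $\rho$ of $(R_J^+,k')$ on $\fa$ are denoted by $D^J_\xi$, $G^J$ and $\rho^J$. If $J=\emptyset$, then $G^J(\lambda,x)=e^{\ip\lambda x}$.

Let $N$ be the Weyl group of $R''$. The group $W_J$ preserves $R''_+$. Hence it fixes $\rho(\kappa)$, and $W=N\rtimes W_J$. By \eqref{rho}, the orbit $\mathcal O=W\rho(\kappa)=N\rho(\kappa)$ has $\#N$ points, whose mutual distances are at least a constant times $T$. Also by \eqref{rho}, the quotients
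$$\frac{\kappa_\alpha}{\ip{\rho(\kappa)}{\alpha^\vee}},\qquad\frac{\hat\kappa_\alpha}{\ip{\rho(\kappa)}{\alpha^\vee}}\qquad(\alpha\in R''\cap R^0_+)$$
form a point $q=q(\kappa)$ of a fixed cube $[0,1]^d$. We split
$$D_\xi(k)=A_\xi+B_\xi,\qquad A_\xi=D_\xi(\kappa)-\partial_\xi,\qquad B_\xi=D_\xi(k').$$
Operators like $A_\xi$ are known from the freezing of Calogero-Sutherland models \cite{BGHP93}.

Let $P$ be the weight lattice of $R''$. For $\mu\in P$ put $\gamma(\mu)=\frac12\sum_{\alpha\in R''_+}\pm\kappa_\alpha\alpha\in\mathcal O$, with the sign $+$ exactly when $\ip\mu\alpha>0$. The non-symmetric Heckman-Opdam polynomial $E_\mu=E_\mu(t\kappa)$ of $R''$ satisfies
\begin{equation}\label{poly}
(\partial_\xi+tA_\xi)E_\mu=\ip{\tilde\mu}\xi E_\mu,\qquad\tilde\mu=\mu+t\gamma(\mu).
\end{equation}
It equals $e^\mu$ plus terms $e^\nu$ that are lower in a fixed partial order, and these satisfy $\nu\in\mu+\Z R''$ and $|\nu|\le|\mu|$ \cite[Section 2]{O95}.

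\begin{lemma}\label{frozen}
\leavevmode
\begin{enumerate}
\item The limits $\phi_\mu=\lim_{t\to\infty}E_\mu(t\kappa)$ exist. Their coefficients are polynomials in $q$ with non-negative coefficients, and $\phi_\mu\ge e^\mu$.
\item $C^\infty(\fa)=\bigoplus_{\gamma\in\mathcal O}V_\gamma$, where $A_\xi=\ip\gamma\xi$ on $V_\gamma$. The projections $\Pi_\gamma$ lie in the finite dimensional space $\mathcal A$ spanned by the products of at most $\#N$ operators $\Delta_\alpha$, $\alpha\in R''_+$. For $v\in N$, the projection $\Pi_{v\rho(\kappa)}$ is a polynomial function of $q$.
\item If $\gamma(\mu)=\gamma$, then $V_\gamma=\phi_\mu\,C^\infty(\fa)^N$ and $\Pi_\gamma\partial_\xi\phi_\mu=\ip\mu\xi\phi_\mu$. Moreover, $V_{-\rho(\kappa)}=C^\infty(\fa)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat one irreducible component of $R''$. Let $\theta$ be its highest short root. By Sahi's theorem \cite{S00} (see also \cite[Corollary 3.4]{B24}), $E_\mu=e^\mu$ if $\mu$ is zero or minuscule. Every other $E_\mu$ is reached from these by the steps
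\begin{align*}
E_{s_\alpha\mu}&=\Big(s_\alpha+\frac{t\hat\kappa_\alpha}{\ip{\tilde\mu}{\alpha^\vee}}\Big)E_\mu&&(\alpha\text{ simple in }R''_+,\ \ip\mu\alpha>0),\\
E_{\theta+s_\theta\mu}&=\Big(e^\theta s_\theta+\frac{t\kappa_\theta}{1-\ip{\tilde\mu}{\theta^\vee}}\Big)E_\mu&&(\ip\mu\theta\le0).
\end{align*}
As $t\to\infty$, each of these fractions tends to a coordinate of $q$.

(ii) By \eqref{poly}, $A_\xi\phi_\mu=\ip{\gamma(\mu)}\xi\phi_\mu$. The $\phi_\mu$ are a basis of $\C[P]$. So on $\C[P]$ the $A_\xi$ are simultaneously diagonal, with projections
$$\Pi_\gamma=\prod_{\gamma'\in\mathcal O\setminus\{\gamma\}}\frac{A_{\gamma-\gamma'}-\ip{\gamma'}{\gamma-\gamma'}}{|\gamma-\gamma'|^2}\in\mathcal A .$$
The decomposition extends to $C^\infty(\fa)$, since $\C[P]$ is dense there and the $\Delta_\alpha$ are continuous. The change of basis from $(e^\mu)$ to $(\phi_\mu)$ is unitriangular, so its inverse is also polynomial in $q$. The condition $\gamma(\mu)=v\rho(\kappa)$ does not depend on $\kappa$. Hence each $\Pi_{v\rho(\kappa)}e^\nu$ is polynomial in $q$. Finitely many such values determine an element of $\mathcal A$ linearly.

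(iii) For regular $x$, the elements of $\mathcal A$ act on the $\#N$-dimensional space of functions on the orbit $Nx$. There the $\Pi_\gamma$ are $\#N$ complementary projections. None is zero, since each fixes a positive function $\phi_\mu$. So each has rank one, and $f/\phi_\mu$ is $N$-invariant for $f\in V_\gamma$. Conversely, the elements of $\mathcal A$ commute with multiplication by $N$-invariant functions. This identifies $V_\gamma$, and we note that $1\in V_{-\rho(\kappa)}$. Finally, \eqref{poly} gives $\Pi_\gamma\partial_\xi E_\mu=\ip\mu\xi\Pi_\gamma E_\mu$, and we let $t\to\infty$.
\end{proof}

Write $\Pi=\Pi_{-\rho(\kappa)}$, and let $P_-\subseteq P$ be the set of weights that are antidominant for $R''_+$. The $\phi_\mu$ with $\mu\in P_-$ are a basis of $\C[P]^N$. They are joint eigenfunctions of the derivations $\Pi\partial_\xi$ of this algebra, with distinct eigenvalues $\mu$. So $\phi_\mu\phi_\nu$ is a multiple of $\phi_{\mu+\nu}$. Consequently, there is a unique analytic map $\Theta:\fa\to\fa$ with
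\begin{equation}\label{theta}
e^{\ip\mu{\Theta(x)}}=\frac{\phi_\mu(x)}{\phi_\mu(0)}\qquad(\mu\in P_-).
\end{equation}
It is $N$-invariant, and $\Theta(0)=0$. It commutes with $W_J$, because $W_J$ preserves $(R''_+,\kappa)$. Lemma \ref{frozen} (iii) gives
\begin{equation}\label{flat}
\Pi\,\partial_\xi\Theta=\xi .
\end{equation}

\begin{proposition}\label{effective}
For $g\in C^\infty(\fa)$,
$$\Pi B_\xi(g\circ\Theta)=\big(D^J_\xi g+\ip{\rho^J-\rho(k')}\xi g\big)\circ\Theta .$$
\end{proposition}

\begin{proof}
For $\beta\in R_J^+$, the set $R^\beta=\pm N\beta$ is a reduced root system whose reflections lie in $Ns_\beta$. Since $W=N\rtimes W_J$, the set $R'$ is the disjoint union of the $R^\beta$. Fix $\beta$, and let $\varpi$ be half the sum of $R^\beta_+=R^\beta\cap R_+$. We claim that, for some constant $c\ne0$,
\begin{equation}\label{weyl}
\prod_{\alpha\in R^\beta_+}(e^{\alpha/2}-e^{-\alpha/2})=c\,e^{-\ip\varpi\Theta}\big(e^{\ip\beta\Theta}-1\big).
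\end{equation}

The root system $\Sigma=R''\cup R^\beta$ has Weyl group $N\rtimes\{1,s_\beta\}$. So the positive chamber of $R''$ consists of two chambers of $\Sigma$, which are exchanged by $s_\beta$. Hence $\beta$ is a simple root of $\Sigma\cap R_+$, and the other simple roots lie in $R''$. The reflections in the latter permute $R^\beta_+$, while $s_\beta\varpi=\varpi-\beta$. Thus $\varpi$ is the fundamental weight of $\Sigma$ belonging to $\beta$. In particular, $-\varpi$ and $\beta-\varpi$ lie in $P_-$.

By \eqref{theta}, $\psi=(1-s_\beta)\phi_{-\varpi}$ is a non-zero multiple of the right side of \eqref{weyl}. Also $\psi=\phi_{-\varpi}-\phi_{\beta-\varpi}\ne0$. This function is alternating under the Weyl group of $R^\beta$. Its exponents are integral for $R^\beta$ and have norm at most $|\varpi|$. It is therefore a combination of alternating orbit sums of $e^{\varpi+\nu}$, with $\nu$ dominant for $R_+^\beta$ and $|\varpi+\nu|\le|\varpi|$. This forces $\nu=0$, and Weyl's denominator formula proves \eqref{weyl}.

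On the regular set, take the logarithmic derivative of \eqref{weyl} in the direction $\xi$ and apply $\Pi$. By \eqref{flat},
$$\Pi\sum_{\alpha\in R^\beta_+}\frac{\ip\alpha\xi}{1-e^{-\alpha}}=\frac{\ip\beta\xi}{1-e^{-\ip\beta\Theta}} .$$
For all $\alpha\in R^\beta$, the function $(1-s_\alpha)(g\circ\Theta)$ equals the $N$-invariant function $(g-s_\beta g)\circ\Theta$. So $R_+^\beta$ contributes $k'_\beta\ip\beta\xi(\Delta_\beta g)\circ\Theta$ to the reflection part of $\Pi B_\xi(g\circ\Theta)$. Finally, $\Pi\partial_\xi(g\circ\Theta)=(\partial_\xi g)\circ\Theta$ by \eqref{flat}.
\end{proof}

To reach the other points of $\mathcal O$, note that the operators $tA_\xi+B_\xi=D_\xi(k'+t\kappa)$ commute for every $t$. So $[A_\xi,B_\eta]=[A_\eta,B_\xi]$, and therefore
\begin{equation}\label{offdiag}
\Pi_{\gamma'}B_\xi\Pi_\gamma=\frac{\ip{\gamma'-\gamma}\xi}{|\gamma'-\gamma|^2}\,\Pi_{\gamma'}B_{\gamma'-\gamma}\Pi_\gamma\qquad(\gamma'\ne\gamma).
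\end{equation}
For $\gamma\in\mathcal O$ put $c_i(\gamma)=\hat\kappa_i/\ip\gamma{\alpha_i^\vee}$ if $i\notin J$, and $c_i(\gamma)=0$ if $i\in J$. The $A_\xi$ satisfy \eqref{hecke} with $\kappa$ in place of $k$. It follows that $s_i+c_i(\gamma)$ maps $V_\gamma$ to $V_{s_i\gamma}$.

Let $w=s_{i_1}\cdots s_{i_l}\in W^J$ be a reduced expression, and put $\gamma_m=-s_{i_m}\cdots s_{i_l}\rho(\kappa)$. The positive roots that $w$ makes negative lie outside $R_J$, so $\ip{\gamma_m}{\alpha_{i_m}}>0$. Thus $c_m=c_{i_m}(\gamma_m)$ is zero or a coordinate of $q$. Choose $\mu$ with $\gamma(\mu)=-w\rho(\kappa)$, and define
\begin{equation}\label{h}
\tau=\frac{s_{i_l}+c_l}{1+c_l}\cdots\frac{s_{i_1}+c_1}{1+c_1},\qquad h_w(x)=\frac{\phi_\mu(x)}{(\tau\phi_\mu)(w^{-1}x)} .
\end{equation}
Then $h_w>0$, $h_w(0)=1$ and $h_1=1$.

Use \eqref{theta} for the generators of $P_-$, together with \eqref{h} and Lemma \ref{frozen} (i). These formulas express $\Theta$ and $h_w$ as continuous functions of $q\in[0,1]^d$ for the $C^\infty$ topology. In particular, $\Theta$, $h_w$ and $1/h_w$ are bounded in $C^\infty$, uniformly in $\kappa$.

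\begin{proposition}\label{vertex}
Let $w\in W^J$, $\gamma=-w\rho(\kappa)$ and $\lambda\in\fa_\C$. The function
$$f_0(x)=h_w(x)\,G^J\big(\lambda-\rho^J,\Theta(w^{-1}x)\big)$$
lies in $V_\gamma$ and satisfies $\Pi_\gamma B_\xi f_0=\ip{w(\lambda-\rho(k'))}\xi f_0$.
\end{proposition}

\begin{proof}
The operator $\tau$ maps $V_\gamma$ to $C^\infty(\fa)^N$. So $V_\gamma=h_w\,C^\infty(\fa)^N$ by Lemma \ref{frozen} (iii). As $\tau$ is a combination of elements of $Nw^{-1}$, we have $\tau(h_w\cdot wf)=f$ for $N$-invariant $f$. Hence $\tau$ is injective on $V_\gamma$, and $\tau f_0=G^J(\lambda-\rho^J,\Theta(\cdot))$. By Proposition \ref{effective}, it suffices to prove that $\Pi B_\xi\tau=\tau\Pi_\gamma B_{w\xi}$ on $V_\gamma$.

We check this one factor at a time. Let $s=s_{i_m}$, $\zeta=\gamma_m$ and $c=c_m$, so that $s\zeta\ne\zeta$. The operator $s+c$ maps $V_\zeta$ to $V_{s\zeta}$, and $s-c$ maps $V_{s\zeta}$ to $V_\zeta$. For any other $\zeta'\in\mathcal O$ we have $sV_{\zeta'}\subseteq V_{\zeta'}+V_{s\zeta'}$. Hence $\Pi_{s\zeta}(s-c)=(s+c)\Pi_\zeta$.

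By \eqref{hecke}, $B_\xi s-sB_{s\xi}$ is a scalar. So for $f\in V_\zeta$,
$$\Pi_{s\zeta}B_\xi(s+c)f=\Pi_{s\zeta}(s-c)B_{s\xi}f+c\,\Pi_{s\zeta}B_{\xi+s\xi}f=(s+c)\Pi_\zeta B_{s\xi}f .$$
The term containing $B_{\xi+s\xi}$ vanishes by \eqref{offdiag}, because $\xi+s\xi\perp s\zeta-\zeta$.
\end{proof}

\section{Classification of the limit transitions}
We keep the notation of Section 4. The first step is to compare $f_0$ with the kernel, uniformly in the ratios of the large multiplicities.

\begin{proposition}\label{approx}
For each $r>0$ there are constants $C$ and $T_0$, depending only on $R$ and $r$, such that
$$\Big|G_k\big(w(\lambda-\rho(k)),x\big)-h_w(x)\,G^J\big(\lambda-\rho^J,\Theta(w^{-1}x)\big)\Big|\le\frac CT$$
whenever $w\in W^J$, $T\ge T_0$, $0\le k'\le r$ and $|\lambda|,|x|\le r$.
\end{proposition}

\begin{proof}
Let $\gamma$ and $f_0$ be as in Proposition \ref{vertex}. Put $\Lambda=w(\lambda-\rho(k))$ and
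$$f_1=-\sum_{\gamma'\ne\gamma}|\gamma'-\gamma|^{-2}\,\Pi_{\gamma'}B_{\gamma'-\gamma}f_0 .$$
The function $f_0$ is bounded in $C^\infty$, and the projections are bounded in $\mathcal A$. So $f_1=O(1/T)$ in $C^\infty$. By \eqref{offdiag}, $(A_\xi-\ip\gamma\xi)f_1=-(1-\Pi_\gamma)B_\xi f_0$. Together with Proposition \ref{vertex}, this shows that $f^\lambda=f_0+f_1$ satisfies, for bounded $\xi$,
\begin{equation}\label{almost}
(D_\xi(k)-\ip\Lambda\xi)f^\lambda=(B_\xi-\ip{\Lambda-\gamma}\xi)f_1=O(1/T).
\end{equation}

Let $H$ be the function $f^\lambda$ for $\lambda=0$. It is real and equals $h_w+O(1/T)$. For $T\ge T_0$ it therefore lies between two positive constants on the ball $|x|\le r$. By \eqref{almost} for $\lambda=0$, we have $(D_\xi(k)-\ip\Lambda\xi)H=O(1)$.

On the ball put $v=(G_k(\Lambda,\cdot)-f^\lambda)/H$. Then $v(0)=O(1/T)$. The rule $\Delta_\alpha(Hv)=v\Delta_\alpha H+(s_\alpha H)\Delta_\alpha v$ gives
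$$\partial_\xi v+\sum_{\alpha\in R_+}k_\alpha\ip\alpha\xi\frac{s_\alpha H}H\Delta_\alpha v=O(|v|+1/T).$$

We finish with a maximum principle of the kind used in \cite[Section 3.1]{Sch08}. For regular $x$ in the ball, the function $m(t)=\max_{y\in Wx}|v(ty)|^2$ is Lipschitz on $[0,1]$. If the maximum is attained at $y$, then $\ip\alpha y\Re(\bar v\,\Delta_\alpha v)(ty)\ge0$ for all $\alpha$, because $\ip\alpha y/(1-e^{-t\ip\alpha y})>0$. Taking $\xi=y$, we obtain $m'\le C(m+T^{-2})$ almost everywhere. Hence $v(x)=O(1/T)$. The estimate extends to singular $x$ by continuity.
\end{proof}

Now consider an unbounded sequence of multiplicities $k^{(m)}\ge0$. After passing to a subsequence, we may assume that all values $k^{(m)}_\alpha$ converge in $[0,\infty]$. Let $R''$ consist of the roots that are proportional to a root whose multiplicity tends to infinity. We may also assume that all ratios of multiplicities on $R''$ converge in $[0,\infty]$, where $0/0=1$.

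Then $T\to\infty$ and $k'$ converges. The point $q$ converges too, because its coordinates are bounded quotients of linear forms with non-negative coefficients. In the next theorem, $\Theta$, $h_w$, $G^J$ and $\rho^J$ refer to the limits of $q$ and $k'$.

\begin{theorem}\label{limits}
Let $k^{(m)}$ be as above.
\begin{enumerate}
\item For every $w\in W^J$, locally uniformly in $(\lambda,x)\in\fa_\C\times\fa$,
$$G_{k^{(m)}}\big(w(\lambda-\rho(k^{(m)})),x\big)\longrightarrow h_w(x)\,G^J\big(\lambda-\rho^J,\Theta(w^{-1}x)\big).$$
\item Conversely, let $\Lambda_m\in\fa_\C$ be such that $G_{k^{(m)}}(\Lambda_m,\cdot)$ converges uniformly on a neighborhood of $0$ in $\fa$. Then $\operatorname{dist}(\Lambda_m,W\rho(k^{(m)}))$ is bounded, and the limit is one of the functions in {\rm(i)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{approx} and the continuous dependence on $q$ and $k'$.

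(ii) Write $G_m=G_{k^{(m)}}(\Lambda_m,\cdot)$, and let $G$ be the limit. Let $\Omega$ be the set of regular points in a small ball around $0$. Since $G(0)=1$, the function $G$ is not zero on $\Omega$.

By Lemma \ref{frozen} (ii), for each $v\in N$ the projections $\Pi_{v\rho(\kappa^{(m)})}$ converge in $\mathcal A$. The limits add up to the identity. So we can choose $v$ such that, with $\gamma_m=v\rho(\kappa^{(m)})$, the functions $\Pi_{\gamma_m}G_m$ converge locally uniformly on $\Omega$ to a non-zero function. The eigenvalue equation gives
$$\Pi_{\gamma_m}B_\xi G_m=\ip{\Lambda_m-\gamma_m}\xi\,\Pi_{\gamma_m}G_m .$$
The left side converges in the sense of distributions on $\Omega$, because the coefficients of $\Pi_{\gamma_m}B_\xi$ converge in $C^\infty(\Omega)$. Pairing with a suitable test function shows that $\Lambda_m-\gamma_m$ converges.

There is $w\in W^J$ with $\gamma_m=-w\rho(\kappa^{(m)})$ for all $m$. Hence $\Lambda_m=w(\lambda_m-\rho(k^{(m)}))$ with a convergent sequence $\lambda_m$. This bounds the distance, and (i) identifies the limit.
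\end{proof}

\begin{remark}
For $\mathrm{BC}_n$, let $k_1,k_2,k_3$ be the multiplicities of $e_i$, $2e_i$ and $e_i\pm e_j$ $(i<j)$, and take these roots as positive.
\begin{enumerate}
\item Let $k_1+k_2\to\infty$ with $k_3$ fixed and $k_1/(k_1+2k_2)\to c\in[0,1]$. Then $R_J=\mathrm A_{n-1}$ and $\phi_{-e_i}=2(\cosh x_i+c)$. We obtain
$$\Theta(x)_i=-\log\frac{\cosh x_i+c}{1+c},\qquad h_w(x)=\prod_{i:\ w^{-1}e_i\in-R_+}\frac{e^{x_i}+c}{\cosh x_i+c}.$$
The case $c=1$, $w=1$ is \cite[Theorem 6.1]{B24}, with the type A kernel there taken with respect to the roots $e_j-e_i$, $i<j$.
\item Let $n\ge2$ and $k_3\to\infty$ with $k_1,k_2$ fixed. Then $R''=\mathrm D_n$ and $R_J=\mathrm{BC}_1$. The $\phi_\mu$ of the two antidominant half-spin weights are orbit sums. So the argument $y=\Theta(x)_n$ of the rank one kernel is given by
$$\tanh\frac y2=(-1)^{n-1}\prod_{i=1}^n\tanh\frac{x_i}2 .$$
\item If one of the two multiplicities of $\mathrm F_4$ or $\mathrm G_2$ tends to infinity, the limit is of type $\mathrm A_2$ or $\mathrm A_1$, respectively. If all multiplicities of any root system tend to infinity, the limits are the elementary functions $h_w(x)e^{\ip\lambda{\Theta(x)}}$, $w\in W$.
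\end{enumerate}
\end{remark}

\end{document}
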